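\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rd}{{\Real^d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Frame constants by differentiation]{Frame constants by differentiation and spectral bounds for Laplace-like operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Siudeja's sharp upper bounds for sums of eigenvalues on linear images of a symmetric domain, for the clamped plate with tension and for general Fourier multipliers. We also prove the underlying generalized tight $p$-frame identity, with its exact constant, for every $p$.

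The frame constant is found by applying a power of the Laplacian to a power of a quadratic form. This replaces integration over the sphere, Gaussian moments, manipulation of symmetric functions and P\'olya enumeration. One secondary assertion of the multiplier theorem needs a monotonicity assumption missing from its original statement, as we show by an example.
\end{abstract}

\maketitle

\section{Introduction}

Eigenvalues of a linear image of a symmetric domain can be estimated without knowing any eigenfunction. One moves trial functions to the image and averages over the symmetries. The first result of this type is due to P\'olya \cite{P52}. Laugesen and Siudeja \cite{LS11plane,LS11} used tight frames to treat sums of Laplace eigenvalues, and Siudeja \cite{S14} extended their bounds to plates and to general operators $f(-\Delta)$.

The hard step in \cite{S14} is the evaluation of the group average of $q^p$, where $q$ is a quadratic form. It is done there by integration, probability and symmetric function theory. We differentiate instead. The number $\Delta^p(q^p)$ is unchanged by averaging, and the multinomial theorem evaluates it in one line. For plates the product rule is enough.

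The use of the Laplacian on frame identities comes from the theory of spherical designs (Venkov \cite{V01}). Bachoc and Ehler \cite{BE13} found the constant in this way when $q$ is given by an orthogonal projection. They lower $p$ one step at a time, using that $\Delta(q^p)$ is then a multiple of $q^{p-1}$. This fails for general $q$. Our observation is that no such recursion is needed if all $p$ Laplacians are applied at once. Section~\ref{secrelated} compares the proofs in more detail.

\subsection{Main results}
We reprove the three principal results of \cite{S14}: the plate bounds (Theorem~\ref{thmplate}), the general multiplier bound (Theorem~\ref{thmmult}), and the $p$-frame identity with its constant (Theorem~\ref{thmframes}). No result from \cite{S14} or from frame theory is assumed. The two spectral theorems do not depend on each other, or on Theorem~\ref{thmframes}.

Throughout, $\Omega\subset\Rd$ is a domain, $T$ is an invertible $d\times d$ matrix, and $n\ge1$. The isometry group of $\Omega$ is the compact group $G=\{U\in O(d):U(\Omega)=\Omega\}$. We write $\int_G\,\cdot\;dU$ for the average with respect to its Haar probability measure, which is the arithmetic mean if $G$ is finite. The group is irreducible if its only invariant subspaces are $\{0\}$ and $\Rd$. Schatten norms are given by $\|A\|_{2k}^{2k}=\tr\big((AA^\dagger)^k\big)$, with $\dagger$ the transpose. The next definition follows \cite[Section 3.3]{S14}.

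\begin{definition}
A compact group $G\subset O(d)$ admits $p$-frames if every $G$-invariant homogeneous polynomial of degree $2p$ is a multiple of $|x|^{2p}$. A domain admits $p$-frames if its isometry group does.
\end{definition}

\subsection{Clamped plate with tension}
Let $\Gamma_1\le\Gamma_2\le\cdots$ be the eigenvalues of $\Delta^2-\tau\Delta$ on a bounded domain $\Omega$ with clamped boundary, that is, with form domain $H_0^2(\Omega)$. The tension $\tau$ is any real number. Subscripts record the tension and the domain.

\begin{theorem}[{\cite[Theorem 1.2]{S14}}]\label{thmplate}
Let $\Omega$ be a bounded domain with irreducible isometry group, and put
\[
C=\|T^{-1}\|_4^4,\qquad D=\frac{\|T^{-1}\|_2^4+2\|T^{-1}\|_4^4}{d+2}.
\]
Then $D\le C$, and
\begin{equation}\label{plate}
\Gamma_1+\dots+\Gamma_n\Big|_{\tau K/\|T^{-1}\|_2^2,\,T(\Omega)}\le\frac Kd\,(\Gamma_1+\dots+\Gamma_n)\Big|_{\tau,\Omega}
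\end{equation}
holds with $K=C$. If $\Omega$ admits $2$-frames, it also holds with $K=D$. Both bounds are equalities when $T$ is a scalar multiple of an orthogonal matrix.
\end{theorem}

The proof is in Section~\ref{secplate}.

\section{General approach}

\subsection{Quadratic forms and eigenvalue sums}
We use the unitary Fourier transform for which $-\Delta$ has symbol $|\xi|^2$. A multiplier is a Borel function $f:(0,\infty)\to\Real$ that is bounded below. Its quadratic form is
\[
Q_f(u)=\int_\Rd f(|\xi|^2)\,|\widehat u(\xi)|^2\,d\xi .
\]
The operator $f(-\Delta)$ with Dirichlet conditions on $\Omega$ is defined by closing this form on $C_c^\infty(\Omega)$. In \cite{S14}, multipliers grow at most polynomially and the spectrum is discrete. The Rayleigh--Poincar\'e principle (see \cite[p.~98]{B80}) then reads
\begin{equation}\label{RP}
\lambda_1+\dots+\lambda_n\Big|_{f,\Omega}=\inf\Big\{\sum_{i=1}^nQ_f(u_i):\ u_1,\dots,u_n\in C_c^\infty(\Omega)\text{ orthonormal in }L^2\Big\}.
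\end{equation}
Smooth trial functions suffice by density and the Gram--Schmidt process. We use nothing about eigenvalues except \eqref{RP}. Hence we need no assumption on growth or discreteness, provided \eqref{RP} is read as a definition in the remaining cases.

\subsection{Geometric averaging}
For a symmetric matrix $M$ write $q_M(x)=x\cdot Mx$. Except in Section~\ref{secframes}, where $M$ is arbitrary, we take
\[
M=T^{-1}T^{-\dagger},\qquad\text{so that}\qquad q_M(\xi)=|T^{-\dagger}\xi|^2,\qquad \tr M^k=\|T^{-1}\|_{2k}^{2k}.
\]
Let $a_1,\dots,a_d>0$ be the eigenvalues of $M$, and let $\bar a$ be their arithmetic mean. Note that $M=\bar a\,\Id$ when $T$ is a multiple of an orthogonal matrix.

The first lemma is the transplantation step of \cite{LS11,S14}.

\begin{lemma}\label{lemtrans}
Suppose that the multipliers $f$ and $g$ satisfy
\begin{equation}\label{symbol}
\int_G f\big(q_M(U\xi)\big)\,dU\le g(|\xi|^2)\qquad\text{for all }\xi\ne0.
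\end{equation}
Then
\[
\lambda_1+\dots+\lambda_n\Big|_{f,T(\Omega)}\le\lambda_1+\dots+\lambda_n\Big|_{g,\Omega}.
\]
Equality holds if $M=\bar a\,\Id$ and $g(t)=f(\bar at)$.
\end{lemma}

\begin{proof}
For $U\in G$, the map $u\mapsto v=|\det T|^{-1/2}\,u\circ(TU)^{-1}$ is an $L^2$-isometry of $C_c^\infty(\Omega)$ onto $C_c^\infty(T(\Omega))$. Since $\widehat v(\eta)=|\det T|^{1/2}\,\widehat u((TU)^\dagger\eta)$, the substitution $\eta=T^{-\dagger}U\xi$ gives
\begin{equation}\label{change}
Q_f(v)=\int_\Rd f\big(q_M(U\xi)\big)\,|\widehat u(\xi)|^2\,d\xi.
\end{equation}
Thus, for orthonormal $u_1,\dots,u_n\in C_c^\infty(\Omega)$,
\[
\lambda_1+\dots+\lambda_n\Big|_{f,T(\Omega)}\le\sum_{i=1}^n\int_\Rd f\big(q_M(U\xi)\big)\,|\widehat u_i(\xi)|^2\,d\xi.
\]
Average over $U$. Tonelli's theorem applies because $f$ is bounded below, and by \eqref{symbol} the average is at most $\sum_iQ_g(u_i)$. Now take the infimum over the $u_i$. In the equality case \eqref{change} says that $Q_f(v)=Q_g(u)$, so the two infima agree.
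\end{proof}

\subsection{General Fourier multipliers}
For convex functions $\Phi_1,\Phi_2$ on $(0,\infty)$ define
\[
F[\Phi_1,\Phi_2,T](t)=\frac1d\sum_{j=1}^d\Phi_1(ta_j)-\Phi_2(t\bar a).
\]
This is the multiplier $\frac1d\tr\Phi_1(tM)-\Phi_2(\frac td\tr M)$ of \cite{S14}.

\begin{theorem}[{\cite[Theorem 2.1]{S14}}]\label{thmmult}
Let $\Omega$ have irreducible isometry group, and let $f$ be a multiplier. If $f=\Phi_1-\Phi_2$ with $\Phi_1,\Phi_2$ convex, then
\begin{equation}\label{mult1}
\lambda_1+\dots+\lambda_n\Big|_{f,T(\Omega)}\le\lambda_1+\dots+\lambda_n\Big|_{F[\Phi_1,\Phi_2,T],\Omega}.
\end{equation}
If $f=\Psi\circ\Phi$ with $\Phi$ convex and $\Psi$ concave and nondecreasing, then
\begin{equation}\label{mult2}
\lambda_1+\dots+\lambda_n\Big|_{f,T(\Omega)}\le\lambda_1+\dots+\lambda_n\Big|_{\Psi\circ F[\Phi,0,T],\Omega}.
\end{equation}
Both bounds are equalities when $T$ is a scalar multiple of an orthogonal matrix.
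\end{theorem}

For example, $\Phi_1=0$ and $\Phi_2(t)=-t^{\alpha/2}$ give the fractional Laplacian of order $0<\alpha\le2$. Its eigenvalue sums on $T(\Omega)$ are therefore at most $(\|T^{-1}\|_2^2/d)^{\alpha/2}$ times those on $\Omega$.

We prove the theorem in Section~\ref{secmult}. The word ``nondecreasing'' is absent from the statement in \cite{S14}, although the proof there uses it. Section~\ref{secmono} shows that it is automatic unless $\Phi$ is nonincreasing, and that \eqref{mult2} is false without it.

\section{Generalized $p$-frames from the Laplacian}\label{secframes}

\subsection{General setup}
In this section $G$ is any compact subgroup of $O(d)$, and $M$ is any real symmetric matrix, with eigenvalues $a_1,\dots,a_d$. Note that $\Delta^pP$ is a constant whenever $P$ is a homogeneous polynomial of degree $2p$. This constant is positive for $P=|x|^{2p}$, since $\Delta|x|^{2k}=2k(2k+d-2)|x|^{2k-2}$.

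\begin{lemma}\label{lemlap}
If $G$ admits $p$-frames and $P$ is a homogeneous polynomial of degree $2p$, then
\[
\int_GP(Ux)\,dU=\frac{\Delta^pP}{\Delta^p|x|^{2p}}\;|x|^{2p}.
\]
\end{lemma}

\begin{proof}
The left side is an invariant homogeneous polynomial of degree $2p$, so it equals $c|x|^{2p}$ for some $c$. Apply $\Delta^p$. The Laplacian commutes with orthogonal maps, so we get $\Delta^pP=c\,\Delta^p|x|^{2p}$.
\end{proof}

Every irreducible group admits $1$-frames. Indeed, the symmetric matrix of an invariant quadratic form commutes with $G$, so any of its eigenspaces is invariant and equals $\Rd$. Since $\Delta q_M=2\tr M$, the lemma gives
\begin{equation}\label{frame1}
\int_Gq_M(Ux)\,dU=\frac{\tr M}{d}\,|x|^2\qquad\text{if $G$ is irreducible.}
\end{equation}
Next, $\nabla q_M=2Mx$, so the product rule yields
\[
\Delta(q_M^2)=4(\tr M)\,q_M+8\,q_{M^2},\qquad \Delta^2(q_M^2)=8(\tr M)^2+16\tr M^2.
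\]
Dividing by the value for $M=\Id$ we obtain
\begin{equation}\label{frame2}
\int_Gq_M(Ux)^2\,dU=\frac{(\tr M)^2+2\tr M^2}{d(d+2)}\,|x|^4\qquad\text{if $G$ admits $2$-frames.}
\end{equation}
These two identities are all that the spectral theorems require.

\subsection{Polynomials $F_p$}
We use multi-indices $\alpha,\beta$ with $d$ entries, and the rising factorial $(s)_p=s(s+1)\cdots(s+p-1)$.

\begin{theorem}[{\cite[Theorem 3.2, Lemma 4.3, Theorem 4.4]{S14}}]\label{thmframes}
If $G$ admits $p$-frames, then
\[
\int_Gq_M(Ux)^p\,dU=F_p\,|x|^{2p},
\]
where $F_p$ is the homogeneous symmetric polynomial in the eigenvalues of $M$ given by
\begin{align}
F_p&=\frac{p!}{4^p(d/2)_p}\sum_{|\alpha|=p}\ \prod_{i=1}^d\binom{2\alpha_i}{\alpha_i}a_i^{\alpha_i}\label{monomial}\\
&=\frac{p!}{(d/2)_p}\sum_{j_1+2j_2+\dots+pj_p=p}\ \prod_{k=1}^p\frac{(\tr M^k)^{j_k}}{(2k)^{j_k}\,j_k!}.\label{cycle}
\end{align}
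\end{theorem}

\begin{proof}
By Lemma~\ref{lemlap} we only need $\Delta^p(q_M^p)$, which can be computed in any orthonormal coordinates. Choose them so that $q_M=\sum_ia_ix_i^2$. Then
\[
\Delta^p=\sum_{|\alpha|=p}\frac{p!}{\alpha!}\,\partial^{2\alpha},\qquad q_M^p=\sum_{|\beta|=p}\frac{p!}{\beta!}\,a^\beta x^{2\beta}.
\]
If $\alpha\ne\beta$, then $\alpha_i>\beta_i$ for some $i$, and $\partial^{2\alpha}x^{2\beta}=0$. Also $\partial^{2\alpha}x^{2\alpha}=(2\alpha)!$. Therefore
\[
\Delta^p(q_M^p)=(p!)^2N(M),\qquad N(M)=\sum_{|\alpha|=p}\ \prod_{i=1}^d\binom{2\alpha_i}{\alpha_i}a_i^{\alpha_i},
\]
and $F_p=N(M)/N(\Id)$. The binomial series $(1-z)^{-1/2}=\sum_k\binom{2k}{k}(z/4)^k$ shows that $4^{-p}N(M)$ is the coefficient of $z^p$ in
\[
\prod_{i=1}^d(1-a_iz)^{-1/2}=\prod_{k\ge1}\exp\Big(\frac{\tr M^k}{2k}\,z^k\Big),
\]
where the equality follows by taking logarithms. For $M=\Id$ the left side is $(1-z)^{-d/2}$, so $4^{-p}N(\Id)=(d/2)_p/p!$. This proves \eqref{monomial}. Expanding the exponentials proves \eqref{cycle}.
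\end{proof}

The sum in \eqref{cycle} is the cycle index of the symmetric group $S_p$, evaluated at the numbers $\frac12\tr M^k$. For a rectangular matrix $A$ with $d$ columns, take $M=A^\dagger A$. Then $\tr M^k=\|A\|_{2k}^{2k}$, and the theorem becomes the generalized tight $p$-frame identity $\int_G|AUx|^{2p}\,dU=F_p|x|^{2p}$ of \cite[Corollary 3.4]{S14}.

\section{Bi-Laplacian}\label{secplate}

\begin{proof}[Proof of Theorem~\ref{thmplate}]
We have $C=\tr M^2$ and $D=\big((\tr M)^2+2\tr M^2\big)/(d+2)$. Hence $D\le C$, because $(\tr M)^2\le d\tr M^2$. In both cases of the theorem,
\begin{equation}\label{quartic}
\int_Gq_M(U\xi)^2\,dU\le\frac Kd\,|\xi|^4.
\end{equation}
For $K=D$ this is \eqref{frame2}. For $K=C$, use the Cauchy--Schwarz inequality $q_M(y)^2\le|y|^2q_{M^2}(y)$ with $y=U\xi$, and apply \eqref{frame1} to $M^2$.

Put $f(t)=t^2+(\tau K/\tr M)\,t$ and $g(t)=\frac Kd(t^2+\tau t)$. The linear term of $f$ is averaged exactly by \eqref{frame1}, so \eqref{quartic} gives \eqref{symbol} for either sign of $\tau$. Lemma~\ref{lemtrans} now yields \eqref{plate}. If $M=\bar a\,\Id$, then $K=d\bar a^2$ and $g(t)=f(\bar at)$, so equality holds.
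\end{proof}

\section{Multipliers on domains with irreducible symmetry}\label{secmult}

\subsection{Convex combinations}

\begin{proof}[Proof of Theorem~\ref{thmmult}]
Fix $\xi\ne0$, and write $t=|\xi|^2$ and $X(U)=q_M(U\xi)$. Let $e_1,\dots,e_d$ be orthonormal eigenvectors of $M$. Then $X$ is a convex combination of the numbers $ta_j$:
\[
X=\sum_{j=1}^dw_j\,ta_j,\qquad w_j(U)=\frac{(e_j\cdot U\xi)^2}{t}.
\]
Each weight has average $1/d$, by \eqref{frame1} for the matrix $e_je_j^\dagger$. Hence every convex $\Phi$ satisfies
\begin{equation}\label{sandwich}
\Phi(t\bar a)\le\int_G\Phi(X)\,dU\le\frac1d\sum_{j=1}^d\Phi(ta_j).
\end{equation}
The first inequality is Jensen's, and the second is the average of $\Phi(X)\le\sum_jw_j\Phi(ta_j)$.

If $f=\Phi_1-\Phi_2$, use the upper bound for $\Phi_1$ and the lower bound for $\Phi_2$. This gives \eqref{symbol} with $g=F[\Phi_1,\Phi_2,T]$. If $f=\Psi\circ\Phi$, then concavity and monotonicity of $\Psi$, with \eqref{sandwich}, give
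\[
\int_G\Psi(\Phi(X))\,dU\le\Psi\Big(\int_G\Phi(X)\,dU\Big)\le\Psi\Big(\frac1d\sum_{j=1}^d\Phi(ta_j)\Big),
\]
which is \eqref{symbol} with $g=\Psi\circ F[\Phi,0,T]$. In both cases $g(t)=f(\bar at)$ when $M=\bar a\,\Id$. Lemma~\ref{lemtrans} finishes the proof.
\end{proof}

\subsection{A note about monotonicity}\label{secmono}
This subsection is not used in the proofs above. Let $f=\Psi\circ\Phi$ be a multiplier, with $\Phi$ convex and $\Psi$ concave. If $\Phi$ is not nonincreasing, then $\Phi(t)\to\infty$ as $t\to\infty$. Since $f$ is bounded below, the concave function $\Psi$ is bounded below near $+\infty$, and so it is nondecreasing. Our assumption is therefore a restriction only for nonincreasing $\Phi$. In that case it cannot be dropped.

Take $\Phi(t)=-\sqrt t$ and $\Psi(s)=-s$, so that $f(t)=\sqrt t$. Let $d=16$, $\Omega=(-1,1)^{16}$ and $T=\operatorname{diag}(1,16,\dots,16)$. Then $\Psi\circ F[\Phi,0,T](t)=\frac{31}{256}\sqrt t$. The first Dirichlet eigenvalue of $-\Delta$ on $\Omega$ is $4\pi^2$, so the Cauchy--Schwarz inequality gives
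\[
\lambda_1\Big|_{\Psi\circ F[\Phi,0,T],\Omega}\le\frac{31}{256}\cdot2\pi<\frac\pi4.
\]
On the other hand, any $L^2$-normalized $v\in C_c^\infty(T(\Omega))$ is supported in $|x_1|<1$. Consider the probability density $\rho(\xi_1)=\int|\widehat v|^2\,d\xi_2\cdots d\xi_d$. Cauchy--Schwarz in $x_1$ and Plancherel's theorem in the other variables show that $\rho\le1/\pi$. Thus
\[
Q_f(v)\ge\int_\Real|\xi_1|\,\rho\,d\xi_1=\int_0^\infty\!\!\int_{|\xi_1|>r}\rho\,d\xi_1\,dr\ge\int_0^{\pi/2}\Big(1-\frac{2r}{\pi}\Big)dr=\frac\pi4.
\]
Hence $\lambda_1|_{f,T(\Omega)}\ge\pi/4$, and \eqref{mult2} fails.

\section{Related results}\label{secrelated}

In \cite[Sections 3 and 4]{S14} the average over $G$ is averaged again over $O(d)$, turned into a spherical integral, and then into a Gaussian moment. Expanding that moment gives \eqref{monomial} and the plate constant $D$. Formula \eqref{cycle} takes a second moment calculation with exponential random variables, an automorphism of the ring of symmetric functions, and P\'olya's enumeration theorem. Section~\ref{secframes} replaces all of these steps.

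The last part of that argument can also be shortened with known results. The generating function $\det(\Id-zM)^{-1/2}$ and its expansion in traces are classical in the theory of Gaussian quadratic forms and top-order zonal polynomials (Ruben \cite{R62}, Hillier--Kan--Wang \cite{HKW09}). That route still passes from the group to the sphere and from the sphere to Gaussian space, and then evaluates an integral. Ours needs none of these three steps. We claim no novelty for the formulas themselves. For $G=O(d)$, Lemma~\ref{lemlap} is Pizzetti's formula for homogeneous polynomials (see \cite{CK14}). The relation $\partial^{2\alpha}x^{2\beta}=0$ used above is the familiar orthogonality of monomials in the Fischer inner product.

On the spectral side, Lemma~\ref{lemtrans} follows \cite{LS11,S14}, and \eqref{frame1} is the usual consequence of Schur's lemma, as in \cite{LS11}. The idea of combining \eqref{frame1} with Jensen's inequality is Siudeja's \cite[Theorem 5.1]{S14}, so the gain in Theorem~\ref{thmmult} is more modest than in the other two theorems. Averaging the scalar weights $w_j$ removes the functions of matrices, the Schatten $1$-norm, and the reduction to nonnegative $\Phi$ by affine minorants. The plate bound with constant $C$, deduced in \cite{S14} from the multiplier theorem, needs only \eqref{frame1} and Cauchy--Schwarz.

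\begin{thebibliography}{99}

\bibitem{BE13} C. Bachoc and M. Ehler, \emph{Tight $p$-fusion frames}, Appl. Comput. Harmon. Anal. 35 (2013), 1--15.

\bibitem{B80} C. Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, Boston, 1980.

\bibitem{CK14} K. Coulembier and M. Kieburg, \emph{Pizzetti formulae for Stiefel manifolds and applications}, arXiv:1409.8207.

\bibitem{HKW09} G. Hillier, R. Kan and X. Wang, \emph{Computationally efficient recursions for top-order invariant polynomials with applications}, Econometric Theory 25 (2009), 211--242.

\bibitem{LS11plane} R. S. Laugesen and B. A. Siudeja, \emph{Sums of Laplace eigenvalues---rotationally symmetric maximizers in the plane}, arXiv:1009.5326.

\bibitem{LS11} R. S. Laugesen and B. A. Siudeja, \emph{Sums of Laplace eigenvalues---rotations and tight frames in higher dimensions}, arXiv:1101.0263.

\bibitem{P52} G. P\'olya, \emph{Sur le r\^ole des domaines sym\'etriques dans le calcul de certaines grandeurs physiques}, C. R. Acad. Sci. Paris 235 (1952), 1079--1081.

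\bibitem{R62} H. Ruben, \emph{Probability content of regions under spherical normal distributions, IV}, Ann. Math. Statist. 33 (1962), 542--570.

\bibitem{S14} B. A. Siudeja, \emph{Generalized tight $p$-frames and spectral bounds for Laplace-like operators}, arXiv:1409.7409. Statement numbers refer to this version.

\bibitem{V01} B. Venkov, \emph{R\'eseaux et designs sph\'eriques}, in: R\'eseaux euclidiens, designs sph\'eriques et formes modulaires, Monogr. Enseign. Math. 37, Geneva, 2001, 10--86.

\end{thebibliography}

\end{document}
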